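\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tdeg}{trans.deg}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\red}{_{\mathrm{red}}}

\title{``Essentially of finite type'' is not a local property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R$ be a Noetherian ring, and $B$ an $R$-algebra whose spectrum is covered
by spectra of $R$-algebras essentially of finite type.
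Nayak left open whether $B$ itself must be essentially of finite type.

We show that the answer is negative over every nonzero $R$, already for
domains of dimension one, and that it is affirmative over every $R$ when
$B\red$ is normal.
The second assertion comes from a stronger criterion: a Noetherian normal
domain is essentially of finite type as soon as its local rings and one
localization $B_f$, $f\neq0$, are.

As an application, for normal domains the property descends along surjective
morphisms of finite type that are flat or proper.
Examples show that both normality and the finite type hypothesis are needed.
\end{abstract}

\section{Introduction}

All rings are commutative, and $R$ always denotes a Noetherian ring.
An $R$-algebra is {\em essentially of finite type} if it is a localization of
a finitely generated $R$-algebra.
Following Nayak \cite[(2.1)]{Nayak}, an $R$-scheme is
{\em essentially of finite type} if it has a finite open covering by spectra
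of such algebras.
Nayak extended Nagata's compactification theorem and Grothendieck duality to
separated morphisms of this kind, and they serve as the setting of later work
on duality, see for example \cite{AILN}.
He left open whether the two definitions agree on affine schemes, and remarked
that they might not \cite[(2.3)]{Nayak}.

\begin{qst}[Nayak]\label{question}
Let $B$ be an $R$-algebra such that the $R$-scheme $\Spec B$ is essentially of
finite type.
Is the $R$-algebra $B$ essentially of finite type?
\end{qst}

The hypothesis says that there are $f_1,\ldots,f_r\in B$ generating the unit
ideal such that every $B_{f_i}$ is essentially of finite type.
In this paper we settle Question~\ref{question}.
In general the answer is negative, and no assumption on the base helps.

\begin{thm}\label{counter.thm}
Let $R\neq0$ and $d\geq1$.
There are an $R$-algebra $B$ and an element $f\in B$ such that $B_f$ and
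$B_{1-f}$ are essentially of finite type over $R$, while $B$ is not.
One can take $B$ to be a Noetherian domain of dimension $d$, regular outside
two closed points of height $d$, whose normalization is finite over $B$ and
essentially of finite type over $R$.
\end{thm}

In particular, the Artin--Tate lemma has no analogue for algebras essentially
of finite type.
For normal rings the answer is affirmative, and much less than the hypothesis
of Question~\ref{question} is needed.

\begin{thm}\label{normal.thm}
Let $B$ be an $R$-algebra which is a Noetherian normal domain.
Then the following are equivalent.
\begin{enumerate}
\item[\rm(a)] The $R$-algebra $B$ is essentially of finite type.
\item[\rm(b)] The $R$-scheme $\Spec B$ is essentially of finite type.
\item[\rm(c)] $B_f$ is essentially of finite type for some $f\neq0$, and
$B_\fm$ is essentially of finite type for every maximal ideal $\fm$.
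\end{enumerate}
\end{thm}

Here $R$ is not assumed to be excellent or Nagata.
The rings of Theorem~\ref{counter.thm} satisfy $(S_2)$ when $d=1$ and $(R_1)$
when $d\geq2$, so neither half of Serre's criterion can be omitted.

Condition (c) behaves well under descent, and this allows us to replace open
coverings by more general morphisms.

\begin{thm}\label{descent.thm}
Let $B$ be an $R$-algebra which is a Noetherian normal domain, and
$\varphi:X\rightarrow\Spec B$ a surjective morphism of finite type such that
the $R$-scheme $X$ is essentially of finite type.
Assume one of the following.
\begin{enumerate}
\item[\rm(i)] $\varphi$ is flat.
\item[\rm(ii)] $\varphi$ is proper.
\item[\rm(iii)] $R$ is excellent, and every irreducible component of $X$
dominates $\Spec B$ {\rm(}for example, $\varphi$ is open{\rm)}.
\end{enumerate}
Then the $R$-algebra $B$ is essentially of finite type.
\end{thm}

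We compare these results with earlier ones.
Nayak \cite[Theorem~3.6]{Nayak} proved that a separated $R$-scheme essentially
of finite type embeds in a separated $R$-scheme of finite type by a morphism
which is locally a localization.
This does not give a single localization when the source is affine, and we know
of no earlier answer to Question~\ref{question}.
Onoda \cite[(2.20)]{Onoda} proved that a domain $B$ is finitely generated if
some $B_f$, $f\neq0$, is finitely generated and the local rings of $B$ are
essentially of finite type.
Theorem~\ref{normal.thm} is the counterpart in which $B_f$ is only essentially
of finite type, and we prove it by a reduction to Onoda's situation.
His theorem needs no normality, whereas ours does.

For schemes of finite type, flat descent and proper descent (the latter over an
excellent base) are found in Hashimoto
\cite[Corollary~2.6 and Theorem~4.2]{Hashimoto}, which builds on
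Fogarty \cite{Fogarty}.
The finite type version of case (iii) is due to Onoda \cite{Onoda} and
Fogarty \cite{Fogarty2}.
Examples~\ref{elliptic.ex} and \ref{node.ex} show that flat and proper descent
become false if ``of finite type'' is simply replaced by ``essentially of
finite type.''

\section{Counterexamples}

Let $B$ be an $R$-algebra.
By a {\em model} of $B$ we mean a finitely generated $R$-subalgebra $A$ such
that for each $b\in B$ there is some $u\in A\cap B^\times$ with $ub\in A$.
Thus $B$ is essentially of finite type if and only if it has a model.
A finitely generated subalgebra containing a model is again a model.

The obstruction in all our examples is a shortage of units.

\begin{lmm}\label{units.thm}
Let $K$ be a field which is an $R$-algebra, and $B\neq0$ a $K$-algebra such
that the group $B^\times/K^\times$ is finitely generated.
If $B$ is essentially of finite type over $R$, then it is finitely generated
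over $K$.
\end{lmm}

\begin{proof}
Let $A$ be a model, and let $u_1,\ldots,u_r\in B^\times$ generate
$B^\times/K^\times$.
The $K$-subalgebra generated by $A$ and the $u_i^{\pm1}$ contains $A$ and
$B^\times$, so it is $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter.thm}]
Let $k$ be the residue field of $R$ at a maximal ideal.
With variables $x$ and $y$, set
\[
L=k(x,y),\qquad K=k(x+y,xy),\qquad \lambda_n=x-y^n\quad(n\geq2).
\]
Both fields are essentially of finite type over $R$, and $[L:K]=2$.
The classes of the $\lambda_n$ in $L^\times/K^\times$ are linearly independent
over $\mathbb Z$.
Indeed, the elements of $K$ are symmetric in $x$ and $y$, while the polynomials
$x-y^n$ and $y-x^n$ $(n\geq2)$ are irreducible and pairwise non-associate.
Set $c_n=(1-\lambda_n)^{-1}$.
The $c_n$ are distinct elements of $L\setminus\{0,1\}$, and
$(c_n-1)/c_n=\lambda_n$.

Let $P=L[z_1,\ldots,z_d]$ be a polynomial ring, and write $f=z_1$.
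Consider the points $p=(0,0,\ldots,0)$ and $q=(1,0,\ldots,0)$, and define
\[
\Lambda=P[(f-c_n)^{-1}\mid n\geq2],\qquad
B=\{b\in\Lambda\mid b(p)\in K,\ b(q)\in K\}.
\]
The ring $A=B\cap P$ is a submodule of the finite
$K[z_1,\ldots,z_d]$-module $P$, and it contains $K[z_1,\ldots,z_d]$.
So $A$ is finitely generated over $K$, and is essentially of finite type
over $R$.

We show that $B_f$ is a localization of $A$.
Given $b\in B$, choose a finite product $u$ of elements $(f-c_n)/(1-c_n)$ such
that $ub\in P$.
Then $u(q)=1$.
The polynomials $fu$ and $fub$ vanish at $p$, and their values at $q$ are $1$
and $b(q)$.
Hence both lie in $A$.
Likewise $f/u\in B$, so $fu$ is a unit of $B_f$.
As $b=(fub)/(fu)$ and $f\in A$, the assertion follows.
Exchanging $p$ and $q$, and using $1-f$ and $(c_n-f)/c_n$, we see that
$B_{1-f}$ is also a localization of $A$.
In particular, $B$ is Noetherian.

Next we compute $B^\times$.
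A unit $u$ of $B$ is a unit of $\Lambda$, so
$u=\mu\prod_n(f-c_n)^{e_n}$ with $\mu\in L^\times$ and almost all of the
integers $e_n$ zero.
We have
\[
\prod_n\lambda_n^{e_n}=u(q)/u(p)\in K^\times.
\]
So all $e_n$ vanish, and $u=u(p)\in K$.
Thus $B^\times=K^\times$.

On the other hand, $f(f-1)/(f-c_n)\in B$ for every $n$.
The elements of a finitely generated $K$-subalgebra of $\Lambda$ have poles
along only finitely many of the hyperplanes $f=c_n$.
So $B$ is not finitely generated over $K$.
By Lemma~\ref{units.thm}, it is not essentially of finite type over $R$.

Finally, let $I$ be the ideal of elements of $\Lambda$ vanishing at $p$
and $q$.
Then $I\subset B$, $\Lambda/I=L\times L$, and $B/I=K\times K$.
Hence $\Spec\Lambda\rightarrow\Spec B$ is finite, and is an isomorphism outside
the two closed points defined by $I$.
Since $\Lambda$ is a regular domain of dimension $d$ in which $p$ and $q$ have
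height $d$, the remaining assertions follow.
\end{proof}

This construction uses a residue field extension at the singular points.
In characteristic zero two ordinary cusps have the same effect.

\begin{exm}\label{cusp.ex}
Let $R=\mathbb C$, and fix a transcendental number $\tau$.
The set $\Sigma=\{\pm\tau+2n\mid n\in\mathbb Z\}$ is stable under
$c\mapsto-c$ and $c\mapsto2-c$.
Set
\[
\Lambda=\mathbb C[z][(z-c)^{-1}\mid c\in\Sigma],\qquad
B=\{b\in\Lambda\mid b'(0)=b'(1)=0\},
\]
and $f=3z^2-2z^3\in B$.
Then $f$ has a double zero at $0$, and $1-f$ has a double zero at $1$.
The ring $A=B\cap\mathbb C[z]$ is finite over $\mathbb C[f]$.

Given $b\in B$, choose a product $u$ of polynomials $(z-1)^2-(c-1)^2$,
$c\in\Sigma$, such that $ub\in\mathbb C[z]$.
As $u'(1)=0$, we have $fu,fub\in A$ and $f/u\in B$.
So $B_f$ is a localization of $A$.
The polynomials $z^2-c^2$ give the same conclusion for $B_{1-f}$.

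If $\mu\prod_c(z-c)^{e_c}$ is a unit of $B$, its logarithmic derivative
vanishes at $0$ and $1$, that is,
\[
\sum_{c\in\Sigma}\frac{e_c}{c}=0,\qquad
\sum_{c\in\Sigma}\frac{e_c}{c-1}=0.
\]
The numbers $(\tau+m)^{-1}$, $m\in\mathbb Z$, are linearly independent over
$\mathbb Q$.
So the first equation gives $e_c=e_{-c}$, and the second gives $e_c=e_{2-c}$.
Hence $e_{c+2}=e_c$ for all $c$.
As almost all $e_c$ vanish, they all do, and $B^\times=\mathbb C^\times$.
Since $f(1-f)/(z-c)\in B$ for every $c\in\Sigma$, Lemma~\ref{units.thm} shows
that $B$ is not essentially of finite type.
\end{exm}

\section{Main theorem --- the normal case}

The next lemma is the local form of Onoda's criterion \cite[\S2]{Onoda}.
The proof is short, so we include it.

\begin{lmm}\label{onoda.thm}
Let $C$ be an $R$-algebra which is a domain, and assume that $C_f$ is finitely
generated for some $f\neq0$.
If $\fp\in\Spec C$ and $C_\fp$ is essentially of finite type, then $C_c$ is
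finitely generated for some $c\in C\setminus\fp$.
\end{lmm}

\begin{proof}
Choose a finitely generated subalgebra $A\subset C$ with $f\in A$ and
$A_f=C_f$.
Write generators of a model of $C_\fp$ as fractions $a_i/s_i$ with $a_i\in C$
and $s_i\in C\setminus\fp$, and enlarge $A$ so that it contains all $a_i$
and $s_i$.
Set $\fq=\fp\cap A$.
Then $A_\fq\subset C_\fp$ is a local inclusion, and $A_\fq$ contains a model of
$C_\fp$.
Hence $A_\fq=C_\fp$.

The $A$-module $C/A$ is a submodule of $A_f/A$, and the latter has an
exhaustive ascending filtration with factors isomorphic to $A/fA$.
So each associated prime of $C/A$ is an associated prime of $A/fA$.
In particular, there are only finitely many.
None of them is contained in $\fq$, because $C\subset A_\fq$ gives
$(C/A)_\fq=0$.
Take $c\in A\setminus\fq$ lying in all of them.
Then $(C/A)_c$ has no associated primes over the Noetherian ring $A_c$, so it
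is zero.
Thus $C_c=A_c$.
\end{proof}

\begin{thm}\label{main.thm}
Let $B$ be an $R$-algebra which is a domain, and $f\in B\setminus\{0\}$.
Assume that
\begin{enumerate}
\item[\rm(1)] $B_f$ is essentially of finite type;
\item[\rm(2)] $B_\fm$ is essentially of finite type for every maximal ideal
$\fm$ of $B$;
\item[\rm(3)] the vector space $(B_f^\times/B^\times)\otimes_{\mathbb Z}
\mathbb Q$ is finite dimensional.
\end{enumerate}
Then $B$ is essentially of finite type.
\end{thm}

\begin{proof}
Choose $v_1,\ldots,v_m\in B_f^\times$ spanning the vector space in (3).
By (1), there is a finitely generated subalgebra $A\subset B$ containing $f$
such that $D=A_f$ is a model of $B_f$ and contains all $v_j^{\pm1}$.
Set
\[
C=B\cap D,\qquad T=C\cap B^\times.
\]
We do not claim that $C$ is finitely generated.
However, $A\subset C\subset A_f$, so $C_f=D$ is.

We show that $B=T^{-1}C$.
Let $b\in B$.
There is some $s\in D\cap B_f^\times$ with $sb\in D$.
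By the choice of the $v_j$, we can write $s^n=uv$ with $n\geq1$,
$u\in B^\times$, and $v\in D^\times$.
Then
\[
u=s^nv^{-1}\in D,\qquad ub=s^{n-1}v^{-1}(sb)\in D.
\]
So $u\in T$ and $ub\in C$, as required.

Consequently $C_{\fm\cap C}=B_\fm$ for every maximal ideal $\fm$ of $B$.
By (2) and Lemma~\ref{onoda.thm}, there is some $c\in C\setminus\fm$ such that
$C_c$ is finitely generated.
Hence we can find $c_1,\ldots,c_r\in C$ generating the unit ideal of $B$ such
that each $C_{c_i}$ is finitely generated.
Since $B=T^{-1}C$, the ideal $(c_1,\ldots,c_r)C$ contains an element $t\in T$.
The $c_i$ generate the unit ideal of $C_t$, and each $(C_t)_{c_i}$ is finitely
generated.
Finite generation is a local property, so $C_t$ is finitely generated.
The ring $B$ is a localization of $C_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal.thm}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are immediate from the
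definitions.
Assume (c), and let $\fp_1,\ldots,\fp_r$ be the height one primes of $B$
containing $f$.
Their valuations define a homomorphism $B_f^\times\rightarrow\mathbb Z^r$.
Its kernel is $B^\times$, since $B$ is the intersection of its localizations at
height one primes.
So condition (3) holds, and Theorem~\ref{main.thm} gives (a).
\end{proof}

\begin{crl}\label{scheme.thm}
Let $X$ be an $R$-scheme essentially of finite type such that $X\red$ is
normal.
Then for every affine open subset $\Spec B$ of $X$, the $R$-algebra $B$ is
essentially of finite type.
\end{crl}

\begin{proof}
The ring $B$ is Noetherian, and $B\red$ is a finite product of normal domains.
Each factor has a model by Theorem~\ref{normal.thm}, and the product of these
models is a model of $B\red$.

By induction on the index of nilpotence of the nilradical, it remains to show
that a Noetherian $R$-algebra $B$ has a model if $B/N$ has one for an ideal $N$
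with $N^2=0$.
Take a finitely generated subalgebra $A\subset B$ which contains generators
$n_1,\ldots,n_r$ of $N$ and whose image in $B/N$ is a model.
Let $A'\subset B$ be the localization of $A$ at $A\cap B^\times$.
An element of $B$ which is a unit modulo $N$ is a unit, so $B=A'+N$.
Hence $N=\sum_iBn_i=\sum_iA'n_i\subset A'$, and $B=A'$.
\end{proof}

\begin{rem}
Let $B$ be any Noetherian domain, and $\tilde B$ its normalization.
Then $\tilde B$ is a Krull domain by the Mori--Nagata theorem, so
$\tilde B_f^\times/\tilde B^\times$ is finitely generated.
Thus condition (3), and with it the equivalence in Theorem~\ref{normal.thm},
holds whenever $\tilde B^\times/B^\times$ has finite rank.
This is the case if $B$ has characteristic $p>0$ and every element of
$\tilde B$ has a $p^e$th power in $B$ for some $e$.
In characteristic zero it is not enough that
$\Spec\tilde B\rightarrow\Spec B$ be a universal homeomorphism, by
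Example~\ref{cusp.ex}.
\end{rem}

\section{Flat and proper morphisms}

To prove Theorem~\ref{descent.thm}, we verify the two parts of condition (c)
separately.
We begin with the generic part.

\begin{lmm}\label{generic.thm}
Let $B$ be an $R$-algebra which is a Noetherian domain, and
$X\rightarrow\Spec B$ a surjective morphism of finite type.
If $X$ is essentially of finite type over $R$, then so is the algebra $B_f$ for
some $f\neq0$.
\end{lmm}

\begin{proof}
Let $K$ be the fraction field of $B$, and $x$ a closed point of the generic
fiber.
Take an affine neighborhood of $x$ whose coordinate ring is essentially of
finite type over $R$, and let $C$ be the quotient of this ring by the prime
ideal of $x$.
Then $C$ is a domain containing $B$, finitely generated over $B$, and
$C\otimes_BK$ is a finite field extension of $K$.
After inverting a nonzero element of $B$, we may assume that $C$ is a free
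$B$-module with a basis $e_1=1,e_2,\ldots,e_n$.

Let $A\subset B$ be the $R$-subalgebra generated by the coordinates, in this
basis, of the products $e_ie_j$ and of finitely many generators of a model
of $C$.
Then $D=\bigoplus_iAe_i$ is a model of $C$, and $D\cap B=A$.
For $b\in B$, take $u\in D\cap C^\times$ with $ub\in D$.
The determinant $\delta$ of multiplication by $u$ lies in $A\cap B^\times$, and
$\delta\in uD$ by the Cayley--Hamilton theorem.
So $\delta b\in D\cap B=A$.
Thus $A$ is a model of $B$.
\end{proof}

In the next three lemmas, $(B,\fm)$ is an $R$-algebra which is a Noetherian
local domain, with fraction field $K$.
Let $\mathcal A$ be the directed set of the local rings $A^0_{\fm\cap A^0}$,
where $A^0$ runs through the finitely generated $R$-subalgebras of $B$.
Its union is $B$.
Under the hypotheses of each lemma, both $K$ and $B/\fm$ are subfields of
residue fields of algebras essentially of finite type.
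So they are finitely generated fields over the corresponding residue fields
of $R$.
Discarding the small members of $\mathcal A$, we may therefore assume that
every $A\in\mathcal A$ has fraction field $K$ and residue field $B/\fm$.
We will use the following observation.
\begin{equation}\label{pure.eq}
\begin{minipage}{0.85\textwidth}
If $A\in\mathcal A$ and some $B$-algebra $C$ is faithfully flat over $A$, then
$A=B$.
\end{minipage}
\end{equation}
Indeed, if $b=a/s\in B$ with $a,s\in A$, then $a\in sC\cap A=sA$.

\begin{lmm}\label{flat.thm}
Let $B\rightarrow C$ be a flat local homomorphism of local rings.
If $C$ is essentially of finite type over $R$, then so is $B$.
\end{lmm}

\begin{proof}
Write $C=P_\fn$ with $P$ a finitely presented $B$-algebra.
There are $A_0\in\mathcal A$ and a finitely generated $A_0$-algebra $P_0$ with
$P=P_0\otimes_{A_0}B$.
For $A\in\mathcal A$ containing $A_0$, let $C_A$ be the localization of
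$P_0\otimes_{A_0}A$ at the prime lying under $\fn$.
Then $C=\varinjlim C_A$, and all the maps involved are local.
Flatness at a point descends through limits \cite[(11.2.6)]{EGA-IV}, so $C_A$
is flat over $A$ for all large $A$.

Fix $A$ so large that this holds for $A$ and all larger members of
$\mathcal A$, and that the image of $C_A$ contains a model of $C$.
The homomorphism $C_A\rightarrow C$ is then surjective, since it is local.
Its kernel is finitely generated, and hence maps to zero in $C_{A'}$ for some
$A'\supset A$.
We obtain $A$-algebra homomorphisms
\[
\alpha:C\rightarrow C_{A'},\qquad\beta:C_{A'}\rightarrow C
\]
such that $\beta$ is the canonical map, $\beta\alpha=1$, and $\alpha\beta$
fixes the image of $C_A$.

The ring $C_{A'}$ is a localization of $C_A\otimes_AA'$, and
$A'\otimes_AK=K$.
So $C_{A'}\otimes_AK$ is a localization of $C_A\otimes_AK$, and $\alpha\beta$
induces the identity on it.
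As $C_{A'}$ is flat over the domain $A'$, it embeds in $C_{A'}\otimes_AK$.
Hence $\alpha\beta=1$, and $\beta$ is an isomorphism of $A'$-algebras.
So $C$ is faithfully flat over $A'$, and $B=A'$ by \eqref{pure.eq}.
\end{proof}

\begin{lmm}\label{proper.thm}
Let $X\rightarrow\Spec B$ be proper and surjective.
If $X$ is essentially of finite type over $R$, then so is $B$.
\end{lmm}

\begin{proof}
Cover $X$ by finitely many affine open subsets $\Spec C_i$, with each algebra
$C_i$ essentially of finite type over $R$.
By \cite[(8.8.2) and (8.10.5)]{EGA-IV}, for large $A\in\mathcal A$ there is a
proper $A$-scheme $X_A$, with an affine open covering $(\Spec C_{i,A})$, which
gives $X$ and its covering after base change to $B$.
Enlarging $A$, we may assume that the image $D_i$ of $C_{i,A}$ in $C_i$
contains a model of $C_i$.
Then $C_i$ is a localization of $D_i$.

Let $X'\subset X_A$ be the scheme theoretic image of $X$.
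It is proper over $A$, and it is covered by the $\Spec D_i$.
Over $\Spec D_i$, the morphism $\pi:X\rightarrow X'$ is given by
$D_i\subset C_i$.
So $\pi$ is flat, and its image is stable under generization.
Since $A$ and $B$ have the same residue field, $X$ and $X_A$ have the same
closed fiber.
So the image of $\pi$ contains the closed fiber of $X'$.
By properness, every point of $X'$ specializes to a point of this fiber.
Hence $\pi$ is surjective.

Thus an element of $D_i$ which becomes a unit in $C_i$ lies in no prime ideal
of $D_i$.
It follows that $D_i=C_i$, and $X=X'$ is proper over $A$.
So $\Gamma(X,\mathcal O_X)$ is a finite $A$-module.
It contains $B$, because $B$ is a domain and $X\rightarrow\Spec B$ is
surjective.
Hence $B$ is finite over $A$.
\end{proof}

The third lemma is not new; the argument is that of Onoda \cite{Onoda} and
Fogarty \cite{Fogarty2}, see also \cite{HHS}.

\begin{lmm}\label{excellent.thm}
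Assume that $R$ is excellent and $B$ is normal.
Let $B\subset C$ be a local inclusion of local domains.
If $C$ is essentially of finite type over $R$, then so is $B$.
\end{lmm}

\begin{proof}
The normalization of a finitely generated subalgebra of $B$ is again finitely
generated and contained in $B$.
So there is a normal $A\in\mathcal A$ whose maximal ideal generates $\fm$.
The map of completions $\hat A\rightarrow\hat B$ is surjective.
As $A$ is excellent and normal, $\hat A$ is a domain \cite[(7.8.3)]{EGA-IV}.

Let $Q(C)$ and $\kappa(C)$ be the fraction field and the residue field of $C$,
and set $e=\tdeg_KQ(C)-\tdeg_{B/\fm}\kappa(C)$.
The ring $C$ is essentially of finite type over both $A$ and $B$.
The dimension formula over the universally catenary ring $A$ and the dimension
inequality over the Noetherian ring $B$ \cite[Theorems~15.5 and 15.6]{CRT} give
\[
\dim A+e=\dim C\leq\dim B+e.
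\]
So $\dim\hat A\leq\dim\hat B$, and the surjection $\hat A\rightarrow\hat B$ is
an isomorphism.
Thus $\hat B$ is faithfully flat over $A$, and $B=A$ by \eqref{pure.eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{descent.thm}]
By Theorem~\ref{normal.thm} and Lemma~\ref{generic.thm}, it is enough to show
that $B_\fm$ is essentially of finite type for each maximal ideal $\fm$ of $B$.
Take $x\in X$ over $\fm$.
In case (i), apply Lemma~\ref{flat.thm} to $B_\fm\rightarrow\mathcal O_{X,x}$.
In case (ii), apply Lemma~\ref{proper.thm} to $X\otimes_BB_\fm$.
In case (iii), apply Lemma~\ref{excellent.thm}, taking for $C$ the quotient of
$\mathcal O_{X,x}$ by a minimal prime.
\end{proof}

The hypothesis that $\varphi$ is of finite type cannot be removed, even when
$\varphi$ is flat and $B$ is regular.
The example uses the familiar overrings of a Dedekind domain that are not
localizations, cf.\ \cite{GO}.

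\begin{exm}\label{elliptic.ex}
Let $R=\mathbb C$, and let $A$ be the coordinate ring of an elliptic curve $E$
minus its origin.
Since $\Pic A\cong E(\mathbb C)$ has infinite rank, there are maximal ideals
$\fp_1,\fp_2,\ldots$ of $A$ whose classes are linearly independent.
Let $B=\bigcup_\fa\fa^{-1}$, where $\fa$ runs through the finite products of
the $\fp_n$.
This is a Dedekind domain, and its local rings are local rings of $A$.

Let $0\neq f\in B$.
The divisor on $\Spec A$ of a unit of $B_f$ is supported on the $\fp_n$ and on
a fixed finite set of other points.
By independence, the multiplicities at these other points determine the unit up
to $A^\times=\mathbb C^\times$.
So $B_f^\times/\mathbb C^\times$ is finitely generated.
But $B_f$ is not a finitely generated algebra, as every $\fp_n$ is a pole of
one of its elements.
By Lemma~\ref{units.thm}, $B_f$ is not essentially of finite type.

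Now write $\fp_n=(a_n,b_n)$, and set $g_n=a_n+b_nt$ and
$C=A[t][g_n^{-1}\mid n\geq1]$.
Then $C$ is essentially of finite type.
Since $\fp_n^{-1}g_n\subset A[t]$, we have $C=B[t][g_n^{-1}\mid n\geq1]$.
The coefficients of each $g_n$ generate the unit ideal of $B$, so $C$ is
faithfully flat over $B$.
The ring $B$ also shows that the assumption on $B_f$ in
Theorem~\ref{normal.thm}(c) is needed.
\end{exm}

Without normality, $\Spec B$ need not be essentially of finite type even as a
scheme.
So Nayak's class of morphisms, which is local on the source for the Zariski
topology, is not local for the \'etale topology.

\begin{exm}\label{node.ex}
Let $R=\mathbb Q$, and let $A=\{a\in\mathbb Q[z]\mid a(0)=a(1)\}$ be the ring
of a nodal curve.
For each prime number $\ell$, set $c_\ell=(1-\ell)^{-1}$, and let $\fp_\ell$ be
the invertible maximal ideal of $A$ at $z=c_\ell$.
Set
\[
\Lambda=\mathbb Q[z][(z-c_\ell)^{-1}\mid\ell\text{ prime}],\qquad
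B=\{b\in\Lambda\mid b(0)=b(1)\}.
\]
Then $B=\bigcup_\fa\fa^{-1}$, where $\fa$ runs through the finite products of
the $\fp_\ell$.

Let $f\in B$ with $f(0)\neq0$.
A unit $u$ of $B_f$ has the form
$\mu\prod_\ell(z-c_\ell)^{e_\ell}\prod_jh_j^{m_j}$, where
$\mu\in\mathbb Q^\times$ and the $h_j$ are the finitely many remaining
irreducible factors of the numerator of $f$.
The condition $u(0)=u(1)$ reads
\[
\prod_\ell\ell^{e_\ell}=\prod_j\bigl(h_j(0)/h_j(1)\bigr)^{m_j}.
\]
So the $m_j$ determine the $e_\ell$, and $B_f^\times/\mathbb Q^\times$ is
finitely generated.
As in Example~\ref{elliptic.ex}, $B_f$ is not essentially of finite type.
These $\Spec B_f$ form a basis of neighborhoods of the node, so the scheme
$\Spec B$ is not essentially of finite type.
Nevertheless $\Spec\Lambda\rightarrow\Spec B$ is finite and surjective.

The curve $\Spec A$ has an \'etale double covering by two affine lines meeting
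at two points.
Removing one of these points, we get a surjective \'etale morphism
$\Spec D\rightarrow\Spec A$, where
\[
D=\{(a_1,a_2)\in\mathbb Q[z,z^{-1}]\times\mathbb Q[z,(z-1)^{-1}]\mid
a_1(1)=a_2(0)\}.
\]
The ideal $\fp_\ell D$ is generated by
\[
w_\ell=\left(\frac{z-c_\ell}{1-c_\ell},\ \frac{c_\ell-z}{c_\ell}\right).
\]
Hence $B\otimes_AD=D[w_\ell^{-1}\mid\ell\text{ prime}]$.
This is a faithfully flat \'etale $B$-algebra which is essentially of finite
type over $\mathbb Q$.
\end{exm}

\begin{thebibliography}{10}

\bibitem{AILN}
L.~L.~Avramov, S.~B.~Iyengar, J.~Lipman and S.~Nayak,
Reduction of derived Hochschild functors over commutative algebras and schemes,
{\em Adv.\ Math.} {\bf 223} (2010), 735--772.

\bibitem{Fogarty}
J.~Fogarty,
Geometric quotients are algebraic schemes,
{\em Adv.\ Math.} {\bf 48} (1983), 166--171.

\bibitem{Fogarty2}
J.~Fogarty,
Finite generation of certain subrings,
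{\em Proc.\ Amer.\ Math.\ Soc.} {\bf 99} (1987), 201--204.

\bibitem{GO}
R.~Gilmer and J.~Ohm,
Integral domains with quotient overrings,
{\em Math.\ Ann.} {\bf 153} (1964), 97--103.

\bibitem{EGA-IV}
A.~Grothendieck,
\'El\'ements de g\'eom\'etrie alg\'ebrique IV,
{\em Publ.\ Math.\ IH\'ES} {\bf 20} (1964), {\bf 24} (1965), {\bf 28} (1966),
{\bf 32} (1967).

\bibitem{Hashimoto}
M.~Hashimoto,
``Geometric quotients are algebraic schemes'' based on Fogarty's idea,
{\em J.\ Math.\ Kyoto Univ.} {\bf 43} (2003), 807--814.

\bibitem{HHS}
W.~Heinzer, C.~Huneke and J.~D.~Sally,
A criterion for spots,
{\em J.\ Math.\ Kyoto Univ.} {\bf 26} (1986), 667--671.

\bibitem{CRT}
H.~Matsumura,
{\em Commutative Ring Theory},
Cambridge University Press (1986).

\bibitem{Nayak}
S.~Nayak,
Compactification for essentially finite-type maps,
{\em Adv.\ Math.} {\bf 222} (2009), 527--546; arXiv:0809.1201.

\bibitem{Onoda}
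N.~Onoda,
Subrings of finitely generated rings over a pseudo-geometric ring,
{\em Japan.\ J.\ Math.} {\bf 10} (1984), 29--53.

\end{thebibliography}

\end{document}
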